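# Communication-optimal distributed algorithms for the Gross–Pitaevskii equation in a fully anisotropic trap

Claude

*Autonomous unpublished manuscript*

## Abstract

We present distributed-memory algorithms for the split-step Crank–Nicolson time step used in the hybrid programs of Satarić et al. [1], and prove that their communication is optimal. In exact arithmetic they return the same wavefunction as the serial scheme. They need no global transposition, and they exchange the data for all three directions simultaneously. On an $n\times n\times n$ grid divided into $p^3$ cubes of side $b$, one step in $r\ge2$ communication rounds takes
$$6n^2\,[\,2(p-1)-\min(r,p-1)\,]$$
words, up to a factor $1+O(1/b)$. We prove a matching lower bound for every $r$, even for algorithms that mix data from different grid lines. At both ends of this curve, no other balanced data distribution improves the leading term. The bound at the many-round end survives small errors in the result. Compared with exact partition solvers, the number of rounds falls from six to two, with no increase in the leading-order volume. All results are proved counts of words and rounds. No implementation or timing is reported.

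## New version summary

*Algorithm title:* Fused partial-sum propagation in (i) imaginary time and (ii) real time.

*Previous version:* GP-SCL-HYB [1].

*Does the new version supersede the previous version?:* It replaces the communication algorithm and keeps the discretization.

*Nature of problem:* The Gross–Pitaevskii (GP) equation $i\psi_t=(-\frac12\nabla^2+V+g|\psi|^2)\psi$ is propagated with zero boundary values. The unknowns form a grid $\Omega$ of $N=n_1n_2n_3$ points, spread over $P$ processes.

*Solution method:* With time step $\tau$ and mesh sizes $h_\mu$, a real-time step of the scheme [2] is
$$\psi\mapsto U\big[e^{-i\tau(V+g|\psi|^2)}\psi\big],\qquad U=C_1\otimes C_2\otimes C_3,\qquad C_\mu=A_\mu^{-1}B_\mu. \tag{1}$$
Here $A_\mu=I+\alpha_\mu T$, $B_\mu=I-\alpha_\mu T$, $T=\operatorname{tridiag}(-1,2,-1)$ and $\alpha_\mu=i\tau/(4h_\mu^2)$. In imaginary time, $i\tau$ is replaced by $\tau$. The normalization that then follows is one scalar reduction in every version, and we do not count it.

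Fix a direction and drop its index. Write $2+1/\alpha=2\cosh\kappa$. This number lies outside $[-2,2]$, so we can take $\operatorname{Re}\kappa>0$. Put
$$u_s=\sinh(s\kappa),\qquad v_s=\sinh((n+1-s)\kappa),\qquad \gamma=\frac{2}{\alpha u_1u_{n+1}}.$$
The identity $C=2A^{-1}-I$ and the standard inverse of a tridiagonal Toeplitz matrix give
$$C_{ss'}=C_{s's}=\gamma u_sv_{s'}-\delta_{ss'}\qquad(s\le s'). \tag{2}$$
The vectors $u$ and $v$ are linearly independent on any two points, because
$$u_{s'}v_s-u_sv_{s'}=\sinh((n+1)\kappa)\,\sinh((s'-s)\kappa)\ne0\qquad(s\ne s'). \tag{3}$$

*Reasons for the new version:* The programs of Ref. [1] store slabs and transpose the wavefunction twice per step. This moves about $2N$ words. Their later extension [3] also uses transposes, and some recent GPU solvers still gather whole grid lines [4].

It is well known that distributed tridiagonal solvers reduce this volume to the order of the subdomain surfaces. There are four main approaches.

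- Partition methods [5], such as PaScaL_TDMA [6] and the line solver of Ref. [7], collect and return interface data. This takes two rounds per direction.
- Cyclic reduction of the interface system takes logarithmically many rounds per direction [8].
- Pipelined elimination [9] sends half as many words as the partition methods, but its number of rounds grows with the length of a process row.
- Truncated methods [10, 11] communicate only with neighbours, at the price of dropping distant couplings.

These solvers treat the three directions of (1) one after another. We know of no earlier result on how few words (1) requires in a given number of rounds, or on whether a different data distribution could help. Related lower bounds concern fixed computation graphs [12, 13] or bilinear algorithms [14]. The bounds below concern the map (1) itself and have sharp constants.

Several ingredients come from earlier work. Bounding communication by the rank of a derivative goes back to Abelson [15]. Snir [16] found the size–depth trade-off for scalar prefix circuits. Our relay construction is a message-passing analogue, and our lower bound extends that trade-off to arbitrary mixing of many problems. Nehab et al. [17] overlapped row and column passes of recursive filters through block-boundary data on GPUs. The determinant argument for small singular values is due to Lück [18].

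*Summary of revisions:* We first specify the cost model and the data distribution. We then describe the algorithm, prove the lower bounds, and compare the costs.

In one **round**, each process may send messages to any other processes. A message is computed from the sender's data and from words it received in earlier rounds. A **word** is a complex number in real time and a real number in imaginary time. It is counted once per recipient, and $Q$ denotes the total for one step.

The communication pattern is fixed, and all local computations are differentiable at $\psi=0$. Local work and precomputed constants are unrestricted.

Differentiating at $\psi=0$ gives a linear algorithm with the same pattern. The derivative of the pointwise factor in (1) is diagonal and invertible, so it can be absorbed locally. It therefore suffices to prove lower bounds for linear algorithms computing $U$. If the derivative is only real-linear, the same proofs apply over $\mathbb R$, with all ranks and word counts doubled.

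Let $n_\mu=p_\mu b$ with $p_\mu\ge2$ and $b\ge5$. In the **block distribution**, each of $P=p_1p_2p_3$ processes holds one cube of side $b$, before and after the step. Let $L_\mu=N/n_\mu$ be the number of grid lines in direction $\mu$, and let $L=\sum_\mu L_\mu$. Define
$$Q(r)=2\sum_\mu L_\mu\big[2(p_\mu-1)-\min(r,p_\mu-1)\big],\qquad Q_\infty=2\sum_\mu L_\mu(p_\mu-1)=\frac{6N}{b}-2L. \tag{4}$$
Since $L\le3N/(2b)$, we have $Q(r)\ge Q_\infty\ge3N/b=3Pb^2$.

**Theorem 1 (algorithm).** For every $r\ge2$, step (1) can be computed on the block distribution in $r$ rounds, with $O(N)$ operations in total and
$$Q\le Q(r)+P(24b+16)=(1+O(1/b))\,Q(r).$$
For $r=2$, each process sends and receives at most $12b^2+O(b+P)$ words. If also $r\ge\max_\mu p_\mu-1$, the bound per process is $6b^2+O(b+P)$.

*Proof.* Divide one axis into intervals $I_1,\dots,I_p$ of length $b$. For a vector $x$, form the moments $a_j=\sum_{s\in I_j}u_sx_s$ and $a'_j=\sum_{s\in I_j}v_sx_s$. Let $D$ be the block-diagonal part of $C$. By (2),
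$$(Cx)_s=(Dx)_s+\gamma v_s\sum_{j<k}a_j+\gamma u_s\sum_{j>k}a'_j\qquad(s\in I_k).$$
Thus $C=D+ERM$. Here $M$ forms the moments, $R$ forms the two partial sums, and $E$ multiplies them by $\gamma v$ and $\gamma u$ and adds the results. Only $R$ requires communication. Expanding the tensor product gives
$$U=\sum_{J\subseteq\{1,2,3\}}E_JR_JM_J. \tag{5}$$
The operator $M_J$ applies $M_\mu$ for $\mu\in J$ and $D_\mu$ for $\mu\notin J$. The operators $R_J$ and $E_J$ apply $R_\mu$ and $E_\mu$ for $\mu\in J$.

Each process first applies the pointwise factor and all the $M_J$. This leaves $2^{|J|}b^{3-|J|}$ numbers for term $J$. No term of (5) depends on another, so all their messages can travel in the same rounds. The term $J=\emptyset$ is local.

For $J=\{\mu\}$, there are $2L_\mu$ problems of the following form, with the order reversed in half of them. Process $j$ in a row of $p=p_\mu$ processes holds $a_j$, and process $k$ needs $\sum_{j<k}a_j$.

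If $r\ge p-1$, pass the running sum along the row, using $p-1$ words. Otherwise choose $r-1$ consecutive relay processes $f,\dots,l$ among $2,\dots,p-1$, and proceed as follows.

1. In round 1, each process $j<f$ sends $a_j$ to $f$. Each process $j$ with $l<j<p$ sends $a_j$ to $l$.
2. In rounds $2,\dots,r-1$, the running sum passes from $f$ to $l$.
3. In round $r$, process $f$ sends the required sums to $2,\dots,f-1$. Process $l$ sends them to $l+1,\dots,p$.

This takes $(p-r)+(r-2)+(p-r)=2(p-1)-r$ words. These three terms of (5) therefore cost $Q(r)$ together.

For $|J|=2$, the operator $R_J$ couples one plane of processes, separately for each of the $b$ values of the remaining index. For $|J|=3$, it couples all processes. In both cases, a collector gathers the coupled numbers in round 1 and returns the results in round 2. This costs at most $2(3\cdot4b+8)P$ words.

Finally, each process applies the $E_J$ and adds the eight terms. By (2), every factor can be applied in linear time using running sums.

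To balance the load, assign the collectors cyclically, so that these terms contribute $O(b+P)$ words per process. For $r=2$ and $p\ge4$, also assign the relays cyclically. A process is then the relay for at most $\lceil b^2/(p-2)\rceil$ lines per direction. It receives $2(p-2)$ words for each of these and at most two for each other line. Its total is at most $4b^2+2p$ per direction, and the same holds for sending. When running sums are passed along the whole row, the total is at most $2b^2$ per direction. ∎

**Theorem 2 (optimality for every number of rounds).** Every algorithm that computes (1) on the block distribution in $r$ rounds has
$$Q\ge(1-4/b)^2\,Q(r).$$
For $r=1$, it has $Q\ge(1-4/b)^2\sum_\mu L_\mu p_\mu(p_\mu-1)$.

Thus one round cannot achieve surface-order volume as the process grid grows. The proof uses two lemmas. The first finds independent partial-sum problems inside $U$.

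**Lemma 1.** Let disjoint intervals of length $\ell\ge5$ on each axis define cubic cells, and put $m=(\ell-4)^2$. In each cell one can choose $6m$ input vectors and $6m$ output functionals so that the interactions between distinct cells split into independent *chains*. Each row of cells carries $m$ chains in each of its two senses. A chain has one input $x_j$ and one output $y_j$ per cell, with
$$y_k=\sum_{j\text{ before }k}x_j,$$
apart from the contribution of cell $k$ itself.

*Proof.* Dot products are bilinear. For an interval, let $W$ be the space of vectors supported on it with $u\cdot x=v\cdot x=0$. By (3), the interval also supports vectors $e,e'$ with $u\cdot e=v\cdot e'=1$ and $v\cdot e=u\cdot e'=0$.

Suppose that $x$ and $c$ are supported on different intervals. By (2),
$$c\cdot Cx=\begin{cases}\gamma(v\cdot c)(u\cdot x),&x\text{ to the left of }c,\\ \gamma(u\cdot c)(v\cdot x),&x\text{ to the right of }c.\end{cases} \tag{6}$$
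This vanishes if either vector belongs to the space $W$ of its interval.

If $z$ is supported on the $\ell-2$ inner points of an interval, then $Az\in W$, because $Au$ and $Av$ vanish at those points. For two such vectors,
$$(Az')\cdot C(Az)=z'\cdot(I-\alpha^2T^2)z.$$
The matrix of this form is pentadiagonal with nonzero outer diagonals. It contains a nonsingular triangular submatrix of order $\ell-4$. Hence there are $w_a,w'_a\in W$, $1\le a\le\ell-4$, with $w'_a\cdot Cw_{a'}=\delta_{aa'}$.

In direction 1, pair the input $e\otimes w_a\otimes w_{a'}$ with the output functional $\gamma_1^{-1}e'\otimes w'_a\otimes w'_{a'}$. Interchange $e$ and $e'$ for the opposite sense, and treat the other directions likewise.

If two cells differ in direction 1, then (6) shows that only their direction-1 vectors can interact. These interact only if the other two intervals coincide. In that case, (6) and the choice of $w_a,w'_a$ give the stated chains. ∎

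For a block matrix $H=(H_{kj})$, with block columns $H_{\bullet j}$ and block rows $H_{k\bullet}$, define
$$\Delta(H)=\sum_j\operatorname{rk}H_{\bullet j}+\sum_k\operatorname{rk}H_{k\bullet}-\sum_{k,j}\operatorname{rk}H_{kj}.$$
This quantity will bound the number of words in a round that do double duty, by both releasing new input and completing an output.

**Lemma 2.**

(a) Suppose $H_{kj}=\Psi_{kj}\Phi_{kj}$ factors through a space of dimension $w_{kj}$. Let $\Phi_j$ stack the $\Phi_{kj}$ over $k$, and let $\Psi_k$ concatenate the $\Psi_{kj}$ over $j$. Then
$$\sum_{k,j}w_{kj}\ge\sum_j\operatorname{rk}\Phi_j+\sum_k\operatorname{rk}\Psi_k-\Delta(H).$$

(b) Suppose $H_{kj}=\Lambda_k\Gamma_j$ for $j<k$, through a common space of dimension $m$, and $H_{kj}=0$ otherwise. Then $\Delta(H)\le m$.

*Proof.* (a) On $\ker H_{\bullet j}$, the map $\Phi_j$ has rank $\operatorname{rk}\Phi_j-\operatorname{rk}H_{\bullet j}$. Its component $\Phi_{kj}$ has rank at most $\operatorname{rk}\Phi_{kj}-\operatorname{rk}H_{kj}$ there. Hence
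$$\sum_k(\operatorname{rk}\Phi_{kj}-\operatorname{rk}H_{kj})\ge\operatorname{rk}\Phi_j-\operatorname{rk}H_{\bullet j}.$$
The transposed inequality holds for $\Psi$. Sylvester's rank inequality gives
$$w_{kj}\ge(\operatorname{rk}\Phi_{kj}-\operatorname{rk}H_{kj})+(\operatorname{rk}\Psi_{kj}-\operatorname{rk}H_{kj})+\operatorname{rk}H_{kj}.$$
Summing over $k$ and $j$ proves (a).

(b) First, every block matrix $Z$ satisfies $\Delta(Z)\le\operatorname{rk}Z$. To see this, factor each block through a space whose dimension is its rank. Together these factor $Z$ through the direct sum of those spaces. The two factors have ranks $\sum_j\operatorname{rk}Z_{\bullet j}$ and $\sum_k\operatorname{rk}Z_{k\bullet}$, so Sylvester's inequality applies.

For $j<k$, define three ranks of submatrices of $H$, with empty submatrices having rank zero:

- $\operatorname{cor}(k,j)$ uses rows $\ge k$ and columns $\le j$;
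- $\operatorname{col}(k,j)$ uses rows $\ge k$ of column $j$;
- $\operatorname{row}(k,j)$ uses columns $\le j$ of row $k$.

Split the first submatrix into $2\times2$ blocks by separating row $k$ and column $j$. The inequality $\Delta(Z)\le\operatorname{rk}Z$ becomes
$$\begin{aligned}\operatorname{rk}H_{kj}\ge{}&[\operatorname{col}(k,j)-\operatorname{col}(k+1,j)]+[\operatorname{row}(k,j)-\operatorname{row}(k,j-1)]\\&-[\operatorname{cor}(k,j)-\operatorname{cor}(k+1,j)-\operatorname{cor}(k,j-1)+\operatorname{cor}(k+1,j-1)].\end{aligned}$$
Summing over $j<k$, all three brackets telescope, and
$$\Delta(H)\le\sum_j[\operatorname{cor}(j+1,j)-\operatorname{cor}(j+1,j-1)].$$
This sum is familiar from minimal-rank completion [19].

Let $G_j$ be the sum of the ranges of $\Gamma_1,\dots,\Gamma_j$. The two ranks in term $j$ are the dimensions of the images of $G_j$ and $G_{j-1}$ under the same map. The term is therefore at most $\dim G_j-\dim G_{j-1}$, and the sum is at most $m$. ∎

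*Proof of Theorem 2.* Apply Lemma 1 with $\ell=b$. Restrict the algorithm to the chosen inputs and outputs, and subtract each process's own contribution. Call the resulting block matrix $F$.

Let $\sigma$ range over the oriented rows of processes, and let $p_\sigma$ be the length of $\sigma$. On each chain, every input except the last reaches another process. Every output except the first depends on another process. Therefore
$$\sum_j\operatorname{rk}F_{\bullet j}=\sum_k\operatorname{rk}F_{k\bullet}=m\sum_\sigma(p_\sigma-1). \tag{7}$$

Define two families of subspaces.

- $X_j^t$ consists of the inputs of process $j$ for which all messages in rounds $\le t$ vanish, when all other inputs are zero.
- $Y_k^t$ consists of the linear combinations of outputs of process $k$ that have zero coefficients on every word received after round $t$.

Let $H^t_{kj}$ be $F_{kj}$ restricted to inputs in $X_j^{t-1}$ and output combinations in $Y_k^t$. For such an input, the first nonzero messages can only be sent by $j$ in round $t$. Such an output ignores all later rounds. Hence $H^t_{kj}$ factors through the round-$t$ message from $j$ to $k$. In the notation of Lemma 2(a),
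$$\operatorname{rk}\Phi_j=\dim X_j^{t-1}-\dim X_j^t,\qquad \operatorname{rk}\Psi_k=\dim Y_k^t-\dim Y_k^{t-1}.$$

The column $F_{\bullet j}$ vanishes on $X_j^r$, and the row $F_{k\bullet}$ is annihilated by $Y_k^0$. Summing Lemma 2(a) over the rounds and using (7) gives
$$Q\ge2m\sum_\sigma(p_\sigma-1)-\sum_t\Delta(H^t). \tag{8}$$

Each nonzero block of $H^t$ belongs to exactly one oriented row. Let $H^{t,\sigma}$ contain the blocks belonging to $\sigma$. Subadditivity of rank gives $\Delta(H^t)\le\sum_\sigma\Delta(H^{t,\sigma})$.

Lemma 2(b) applies to $H^{t,\sigma}$, with $\Gamma_j$ the projection onto the $m$ inputs for $\sigma$. Thus $\sum_t\Delta(H^{t,\sigma})\le rm$.

There is also a bound independent of $r$. The column $H^{t,\sigma}_{\bullet j}$ vanishes on $X_j^t$, so
$$\Delta(H^{t,\sigma})\le\sum_j\operatorname{rk}H^{t,\sigma}_{\bullet j}\le\sum_{j\text{ not last}}\big(\dim\Gamma_jX_j^{t-1}-\dim\Gamma_jX_j^t\big).$$
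Summing over $t$ gives at most $(p_\sigma-1)m$.

Insert the smaller of these two bounds into (8). There are $2L_\mu/b^2$ oriented rows in direction $\mu$, so $Q\ge(m/b^2)Q(r)$.

For $r=1$, the message from $j$ to $k$ has at least $\operatorname{rk}F_{kj}$ words. This rank is $m$ for every ordered pair of distinct processes in a common row, which gives the second bound. ∎

We now allow arbitrary distributions, including irregular and disconnected ones. Each input value starts on exactly one process, and no process produces more than $b^3$ output values. Let $\partial\Omega$ be the outermost layer of unknowns, and let $\Omega^\circ=\Omega\setminus\partial\Omega$. Put
$$\theta=1-(1-2/b)^3,\qquad Q_*=\theta|\Omega^\circ|-|\partial\Omega|.$$

**Theorem 3 (arbitrary distributions).**

(a) Every algorithm for (1), with any number of rounds, has
$$Q\ge Q_*\ge(1-10/b)\,Q_\infty.$$

In (b) and (c), suppose that input and output use the same partition.

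(b) In real time, suppose that $d_\mu\alpha_\mu\in i\mathbb Z$ for positive integers $d_\mu$, and put $\beta=\prod_\mu d_\mu(1+4|\alpha_\mu|)$. Let $0<\varepsilon<\beta^{-2}$. If an algorithm approximates (1) within $\varepsilon\|\psi\|_2$ for all $\psi$ near zero, then
$$Q\ge(1-\eta)Q_*,\qquad \eta=\frac{2\log\beta}{\log(1/\varepsilon)}.$$

(c) With $p=\min_\mu p_\mu$, every exact two-round algorithm has
$$Q\ge\big(12-O(b^{-1/4}+p^{-1/2})\big)N/b,$$
with an absolute implied constant.

Theorem 1 gives $Q\le(12+O(1/b))N/b$ in two rounds, so (c) is asymptotically sharp. The proof of (a) rests on an isoperimetric inequality for dimensions.

**Lemma 3.** Let $S$ be a subset of a $d$-dimensional grid. Consider the arrays supported on $S$ whose $u$- and $v$-moments vanish on every axis-parallel line. They form a space of dimension at most $(|S|^{1/d}-2)_+^d$.

*Proof.* For $d=1$, this follows from (3). For $d>1$, divide $S$ into slices $S_s$ along the last coordinate. Each slice of an admissible array is admissible in dimension $d-1$. By (3), any two slices of the array are determined by the others.

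Discard the two largest sets $S_s$, and let the largest remaining one have size $\xi^{d-1}$. If $\xi\le2$, the dimension is zero by induction. Otherwise write $|S|=\xi^{d-1}\zeta$, where $\zeta\ge3$. By induction, the dimension is at most
$$(1-2/\xi)^{d-1}\big(|S|-2\xi^{d-1}\big)=|S|(1-2/\xi)^{d-1}(1-2/\zeta).$$
Two applications of the arithmetic–geometric mean inequality bound this by
$$|S|\left[1-\frac2d\left(\frac{d-1}{\xi}+\frac1\zeta\right)\right]^d\le|S|\big(1-2|S|^{-1/d}\big)^d.\qquad∎$$

*Proof of Theorem 3(a).* Write $U[S,S']$ for the submatrix with rows $S$ and columns $S'$. Let $S\subseteq\Omega^\circ$ with $|S|\le b^3$, and let $w$ be a left null vector of $U[S,\partial\Omega]$.

By (2), the first and last columns of $C_\mu$ are nonzero multiples of $v$ and $u$ at interior points. Also, the interior rows of $C_\mu$ are linearly independent. Indeed, a dependence would give a nonzero null vector of $B_\mu$ with first entry zero, which the three-term recurrence excludes.

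Inputs on the two faces normal to direction $\mu$ therefore produce, on $\Omega^\circ$, any array of the form $u$ or $v$ times an arbitrary transverse array. Hence both moments of $w$ vanish on every line. Lemma 3 gives
$$\operatorname{rk}U[S,\partial\Omega]\ge|S|-(|S|^{1/3}-2)_+^3\ge\theta|S|.$$

Suppose process $k$ starts with the inputs on $S_k$, produces the interior outputs on $S'_k$, and receives $q_k$ words. All dependence on other processes passes through those words, so
$$q_k\ge\operatorname{rk}U[S'_k,\Omega\setminus S_k]\ge\theta|S'_k|-|S_k\cap\partial\Omega|. \tag{9}$$
Summing gives $Q\ge Q_*$.

Finally, $|\partial\Omega|\le2L$ and $6/b-12/b^2\le\theta\le6/b$. Therefore
$$Q_*\ge Q_\infty-\frac{12N}{b^2}-\frac{12L}{b}\ge Q_\infty-\frac{30N}{b^2}\ge(1-10/b)Q_\infty.\qquad∎$$

*Proof of Theorem 3(b).* Fix a process with point set $S$, and let $\chi$ be the diagonal indicator matrix of $S$. Now write $A=A_1\otimes A_2\otimes A_3$ and $B=B_1\otimes B_2\otimes B_3$. Put
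$$K=\chi U-U\chi,\qquad H=AKA=A\chi B-B\chi A. \tag{10}$$
Since $U$ is symmetric, the nonzero singular values of $K$ are those of $U[S,\Omega\setminus S]$, each repeated twice. They are at most 1 because $U$ is unitary. Let $\rho=\operatorname{rk}K=\operatorname{rk}H$.

The matrix $(d_1d_2d_3)^2H$ has Gaussian integer entries. The product of its squared nonzero singular values is the sum of the squared moduli of its $\rho\times\rho$ minors. It is therefore at least 1.

Since $\|A\|\le\prod_\mu(1+4|\alpha_\mu|)$, the nonzero singular values of $K$ have product at least $\beta^{-2\rho}$. At most a fraction $\eta$ of them can be $\le\varepsilon$.

The derivative of the approximate algorithm yields a matrix within $\varepsilon$ of $U$, because the absorbed diagonal factor is unitary. If the process receives $q$ words, the corresponding off-diagonal block has rank at most $q$. Thus $U[S,\Omega\setminus S]$ has at most $q$ singular values greater than $\varepsilon$, and
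$$q\ge(1-\eta)\operatorname{rk}U[S,\Omega\setminus S].$$
Sum over the processes and use the rank estimate in (9). ∎

*Proof of Theorem 3(c).* We may assume that $b$ is large and $Q\le12N/b$.

We first show that few grid edges join different processes. The matrix $H$ in (10) has at most $5^3=125$ nonzero entries per column. A basis of its columns meets every nonzero row. Hence $H$ has at most $125\operatorname{rk}H\le250q$ nonzero rows, where $q$ is the number of words received by that process.

For $z=x+(0,1,1)$ and $y=x+(1,2,2)$, direct multiplication gives
$$H_{xy}=2\alpha_1\alpha_2^2\alpha_3^2\big(\chi_z-\chi_{z+(1,0,0)}\big).$$
Thus distinct direction-1 edges leaving $S$ give distinct nonzero rows, apart from edges lying in $\partial\Omega$. The same holds in the other directions. In total, at most $750Q+O(L)=O(N/b)$ edges join different processes.

Divide the grid into cells of side $\ell=\lceil b^{1/4}\rceil$, discarding incomplete cells. Call a cell *pure* if one process owns all of it. Every other cell contains an edge joining different processes. The pure cells therefore cover $(1-O(b^{-1/4}))N$ points.

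The Loomis–Whitney inequality [20] states that the sizes of the three coordinate projections of a $c$-point set have product at least $c^2$. Since $c\ell^3\le b^3$, the $c$ pure cells of a process meet at least $3c^{2/3}\ge3c\ell/b$ rows of cells.

For each process and each such row, keep one pure cell on the chains of that row, as given by Lemma 1. Set the other inputs to zero and ignore the other outputs. We obtain at most $2L$ chains, each visiting a process at most once. Their total number of nodes is
$$Z\ge\big(6-O(b^{-1/4})\big)N/b.$$

Define $X_j^1$ and $Y_k^1$ as in the proof of Theorem 2. Round 1 contains at least $Z-\sum_j\dim X_j^1$ words. For each $j$, mark $\dim X_j^1$ input coordinates onto which $X_j^1$ projects bijectively.

For inputs in $X_j^1$, process $k$ can learn about $j$ only through their direct message in round 2. That message has at least as many words as there are marked coordinates of $j$ preceding $k$ on a chain. If the chains have $z_1,z_2,\dots$ marked nodes, then $\sum_\nu z_\nu(z_\nu-1)/2\le Q$. Cauchy–Schwarz and $L\le3N/(bp)$ give
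$$\sum_j\dim X_j^1=\sum_\nu z_\nu\le2L+2\sqrt{LQ}=O(p^{-1/2})\,N/b.$$

Dually, round 2 contains at least $Z-\sum_k\dim Y_k^1$ words. Outputs in $Y_k^1$ depend on other processes only through direct messages in round 1. Marking output coordinates gives the same bound for $\sum_k\dim Y_k^1$. Adding the two rounds yields $Q\ge2Z-O(p^{-1/2})N/b$. ∎

Table 1 evaluates the formulas for the largest grid size of Ref. [1], with $b=320$ and $P=6\cdot5\cdot4=120$. The counts for the earlier tridiagonal solvers are ours. They assume precomputed coefficients and use $C=2A^{-1}-I$, so no extra exchange is charged for the right-hand side.

**Table 1.** Calculated communication per step for $1920\times1600\times1280$ unknowns. The first row ignores the divisibility constraints of slabs.

| Method or bound | Rounds | Total words |
|---|---:|---:|
| Transposes [1], $2N(1-1/P)$ | 2 | $7.80\times10^9$ |
| Partition method [6], $2Q_\infty$ | 6 | $1.17\times10^8$ |
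| Elimination from both ends, one direction at a time, $Q_\infty$ | $\ge12$ | $5.86\times10^7$ |
| **Theorem 1** | **2** | $\le8.78\times10^7$ |
| Lower bound on blocks, Theorem 2 | 2 | $\ge8.46\times10^7$ |
| **Theorem 1** | **5** | $\le5.95\times10^7$ |
| Lower bound for any balanced distribution, $Q_*$ | any | $\ge5.78\times10^7$ |

The two new entries are within 4% and 3% of their lower bounds. With the same number of rounds as Ref. [1], the new algorithm sends about 89 times fewer words in this example.

*Additional comments:* The optimality statements have three limits.

1. They concern a single step. Algorithms that merge several steps, or exploit data retained from earlier steps, are not covered.
2. For $3\le r<\max_\mu p_\mu-1$, the sharp constant is proved only for the block distribution.
3. The trade-off with rounds concerns exact algorithms. Truncated solvers can avoid it when distant couplings are negligible. They remain subject to Theorem 3(b) under its hypotheses, and the loss $\eta$ there does not grow with the grid size at fixed $\alpha_\mu$.

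*Running time:* None was measured. A round may contain many messages, so the best choice of $r$ on a given machine also depends on message start-up costs and network topology.

*Special features:* The exponentially large values of $u$ and $v$ need not be stored. After rescaling, the running sums use the multipliers $u_s/u_{s+1}$ and $v_{s+1}/v_s$. These have modulus below 1, by induction from the three-term recurrence and $|2+1/\alpha|>2$.

### Algorithm summary (i)

*Type of propagation:* Imaginary time, with real words.

*Method of solution:* Apply the pointwise factor, evaluate (5), and normalize.

*Communication:* Theorems 1, 2, 3(a) and 3(c) apply to the step before normalization.

### Algorithm summary (ii)

*Type of propagation:* Real time, with complex words.

*Method of solution:* Apply the pointwise phase and evaluate (5). The discrete norm is conserved, as in the serial scheme.

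*Communication:* Theorems 1–3 apply.
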